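\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfa}{\mathbf{a}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Tight Hyperplane Equipartitions with Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simon extended the Gr\"unbaum--Ramos problem on equipartitions by $k$ hyperplanes to include orthogonality, prescribed flats and cascades, and found families which are tight: the conditions exhaust the $kd$ degrees of freedom in $\R^d$ and can nevertheless always be met. We attach an explicit parity to each set of $kd$ conditions and show that odd parity implies tightness. Conversely, if $d\geq 2^{k-2}+k+3$ and a combinatorial regularity condition holds, then even parity yields masses with no constrained equipartition. This decides tightness in that range for all cascades, with or without full orthogonality, except those ending in the bisection of exactly one extra mass, for which the converse can fail. We also determine the two values left open in Simon's main theorem. The least dimension in which every mass is equipartitioned by four pairwise orthogonal hyperplanes is six, and the least dimension for three masses and three pairwise orthogonal hyperplanes is nine.
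\end{abstract}

\section{Introduction}

\subsection{Historical Background}

A \emph{mass} on $\R^d$ is a positive finite Borel measure which vanishes on hyperplanes. A family of $k$ hyperplanes \emph{equipartitions} a mass if its $2^k$ regions have equal measure. Gr\"unbaum \cite{Gr} and Ramos \cite{Ra} asked for the least dimension $\Delta(m;k)$ in which any $m$ masses have a common equipartition by $k$ hyperplanes. The classical estimates are
\[
m(2^k-1)/k\ \leq\ \Delta(m;k)\ \leq\ U(m;k):=2^{q+k-1}+r\qquad (m=2^q+r,\ 0\leq r<2^q),
\]
due to Avis \cite{Av} and Ramos on the left and to Mani-Levitska, Vre\'cica and \v Zivaljevi\'c \cite{MVZ} on the right. Several exact values were found by Blagojevi\'c, Frick, Haase and Ziegler \cite{BFHZ1,BFHZ2}. Ramos conjectured that the lower bound, rounded up, is always attained. This was disproved in 2026 by Sober\'on \cite{So}, who showed that $\Delta(1;4)=5$, and for two hyperplanes by Frick \cite{Fr}, who showed that $\Delta(4n-2;2)>6n-3$ for $n\geq2$. Counting degrees of freedom therefore does not decide when an equipartition exists.

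\subsection{Constraints and Tightness}

Let $k\geq 2$ and $[k]=\{1,\ldots,k\}$. Let $\bfm=(m_1,\ldots,m_k)$ and $\bfa=(a_1,\ldots,a_k)$ be vectors of nonnegative integers with $m_1\geq1$, and let $\cO$ be a set of pairs in $[k]$. Following Simon \cite{Si}, we seek hyperplanes $H_1,\ldots,H_k$ such that
\begin{itemize}
\item $H_i,\ldots,H_k$ equipartition the $i$-th of $k$ given collections of masses, which has $m_i$ members (a \emph{cascade});
\item $H_i$ contains a given flat of dimension $a_i-1$;
\item $H_r\perp H_s$ for all $\{r,s\}\in\cO$.
\end{itemize}
The problem is \emph{solvable} in $\R^d$ if such hyperplanes exist for all masses and flats, and $\Delta(\bfm,\bfa,\cO;k)$ is the least such $d$. When $\bfa=\mathbf 0$ we write $\Delta(\bfm;k)$ if $\cO$ is empty and $\Delta^\perp(\bfm;k)$ if $\cO$ is complete, and we abbreviate $(m,0,\ldots,0)$ to $m$.

Put $M_i=m_1+\cdots+m_i$. For $\emptyset\neq S\subseteq[k]$ put $M_S=\min_{i\in S}M_i$. Let $c_S$ equal $M_S$, increased by $a_i$ if $S=\{i\}$ and by $1$ if $S\in\cO$. The total number of conditions is $C=\sum_Sc_S$, and $k\Delta(\bfm,\bfa,\cO;k)\geq C$ by \cite[Theorem 2.1]{Si}. The problem is \emph{tight} if equality holds.

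\begin{question}\label{q}
For which $(\bfm,\bfa,\cO)$ is the problem tight?
\end{question}

Simon's sufficient condition \cite[Proposition 6.1]{Si} is that $u_1^d\cdots u_k^d$ occur in
\[
P=\prod_S u_S^{c_S}\in\Z_2[u_1,\ldots,u_k],\qquad u_S=\sum_{i\in S}u_i .
\]
His main theorem \cite[Theorem 1.1]{Si} lists exact values, together with the two estimates
\[
6\leq\Delta^\perp(1;4)\leq 8\qquad\text{and}\qquad 8\leq\Delta^\perp(3;3)\leq 9 .
\]
Musin \cite{Mu} has since used the full hyperoctahedral symmetry to prove $\Delta^\perp(m;k)\leq U(m;k)$ for all $m$. His bounds give the same two intervals. Related results for partial equipartitions are in \cite{BK,MSZ,FKM}.

\subsection{Summary of Results}

Let $\Gamma$ be the group of permutations of $[k]$ which preserve $i\mapsto M_i$, preserve $\cO$, and fix every $i$ with $a_i>0$. The monomials of the Vandermonde polynomial $V=\prod_{r<s}(u_r+u_s)$ are the $k!$ permutations of $u_1^{k-1}u_2^{k-2}\cdots u_{k-1}$. Let $V_\Gamma$ be a sum of one monomial from each $\Gamma$-orbit of these, and let $Q=P/V$. For a transposition $\tau=(r\,s)$, let $Q_\tau$ be obtained from $Q$ by replacing each linear factor $u_S$ with $S\supseteq\{r,s\}$ by $u_{S\setminus\{r,s\}}$. Here $u_\emptyset=0$, so $Q_\tau=0$ if $c_{\{r,s\}}\geq2$. Write $[u^d]$ for the coefficient of $u_1^d\cdots u_k^d$. When $C=kd$ we define
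\begin{equation}\label{N}
N=[u^d]\;V_\Gamma\Big(Q+\sum_{\tau}Q_\tau\Big)\in\Z_2,
\end{equation}
where $\tau$ runs over the transpositions in $\Gamma$. If $\Gamma$ is trivial, then $N=[u^d]P$.

\begin{theorem}\label{main}
Suppose that $C=kd$.

\noindent(a) If $N=1$, then $\Delta(\bfm,\bfa,\cO;k)=d$.

\noindent(b) Suppose that $d\geq 2^{k-2}+k+3$ and that one of the following holds:
\begin{itemize}
\item[(i)] $\bfa=\mathbf 0$, $\cO$ is empty or complete, and $m_k\neq1$;
\item[(ii)] $m_1\geq3$ and $m_2,\ldots,m_k\geq2$, with $\bfa$ and $\cO$ arbitrary;
\item[(iii)] $m_1\geq3$, $\cO$ is empty or complete, and no entry of $\bfm$ or $\bfa$ equals $1$.
\end{itemize}
Then $\Delta(\bfm,\bfa,\cO;k)=d$ if and only if $N=1$.
\end{theorem}

In case (ii) the group $\Gamma$ is trivial, so Simon's sufficient condition is also necessary. All three cases are instances of one regularity condition, treated in Theorem \ref{conv}. We also obtain the following exact values.

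\begin{theorem}\label{values}
Let $q\geq0$.
\begin{itemize}
\item[(a)] $\Delta^\perp(1;4)=6$.
\item[(b)] $\Delta^\perp(3;3)=9$.
\item[(c)] $\Delta^\perp((2^{q+1},1);2)=3\cdot2^q+1$.
\item[(d)] If $m_1=2^{q+1}$ and $m_i=2^q(2^{i-2}-1)$ for $i\geq2$, then $\Delta(\bfm;k)=2^q(2^{k-1}+1)$.
\item[(e)] If $2^q\geq k-1$, $m_1=2^{q+1}-1$ and $m_i=2^q(2^{i-2}-1)+i-2$ for $i\geq2$, then $\Delta^\perp(\bfm;k)=2^q(2^{k-1}+1)-1$.
\end{itemize}
The problems in (c), (d) and (e) are tight.
\end{theorem}

Parts (a) and (b) make every entry of \cite[Theorem 1.1]{Si} exact, and (c) uses the degree of freedom left over in its first entry. Parts (d) and (e) extend the cascades of \cite[Theorems 6.2 and 6.4]{Si} to the excluded parameters $t=0$ and $t=1$.

Theorem \ref{main} does not answer Question \ref{q} in every case. The bound on $d$ omits finitely many problems for each $k$, and we do not know whether it is needed. Some regularity condition is needed, since the problem in (c) is tight and has $N=0$ for $q\geq1$. We do not classify the irregular problems.

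Section 2 reduces lower bounds to equations on a Stiefel manifold. Section 3 identifies $N$ as a characteristic number and proves Theorem \ref{main}(a). Sections 4 and 5 prove the converse. Parts (a) and (c) of Theorem \ref{values} require integral characteristic classes and are proved in Section 6. The remaining parts are in Section 7.

\section{Geometric Lower Bounds}

We assume throughout that $a_i\leq d$, since otherwise no hyperplane contains the $i$-th flat. For hyperplanes $H_i=\{z:\langle x_i,z\rangle=b_i\}$ with unit normals $x_i$, and a signed measure $\mu$, put
\[
\mu[S]=\int\prod_{i\in S}\sgn(\langle x_i,z\rangle-b_i)\,d\mu(z).
\]
Number the masses $\mu_1,\ldots,\mu_{M_k}$ in the order of the cascade. By Fourier inversion on $\Z_2^k$, as in \cite{MSZ}, the cascade condition says that $\mu_j[S]=0$ whenever $j\leq M_S$.

\subsection{Linearization}

For $R\subseteq[k]$ let $X_R$ be the Stiefel manifold of orthonormal frames $x_R=(x_i)_{i\in R}$ in $\R^d$, and let $X=X_{[k]}$. Put
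\[
\cE=\{(1,S):|S|\geq3\text{ or }S\in\cO\}\cup\{(j,S):2\leq j\leq M_S\}.
\]
A \emph{system} consists of vectors $p_{il}\in\R^d$ for $1\leq l\leq a_i$, and of smooth functions $s_{j,S}$ on $X$ for $(j,S)\in\cE$. We require $s_{j,S}$ to be odd in $x_i$ for $i\in S$ and even in the other $x_i$. The \emph{equations} of the system are
\[
\langle p_{il},x_i\rangle=0\qquad\text{and}\qquad s_{j,S}(x)=0,
\]
with \emph{supports} $\{i\}$ and $S$, and a common solution is a \emph{zero}. There are $C-k-\binom k2$ equations, which is $\dim X$ when $C=kd$.

Let $\cH$ be the space of real Schwartz functions on $\R^d$ with integral zero. For $h\in\cH$ and an orthonormal frame $y$ of any length, put
\[
\Phi h(y)=\int h(z)\prod_i\sgn\langle y_i,z\rangle\,dz .
\]
This is smooth and symmetric in $y$, and odd in each $y_i$. A system is \emph{geometric} if $s_{j,S}(x)=\Phi h_j(x_S)$ for some $h_1,\ldots,h_{M_k}\in\cH$. The next lemma adapts Sober\'on's idea \cite{So} of perturbing a rotation invariant mass.

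\begin{lemma}\label{lin}
If some geometric system has no zero, then the problem is not solvable in $\R^d$.
\end{lemma}

\begin{proof}
Let $g$ be the probability density proportional to $(1+|z|^2)^{-d}$. For small $\varepsilon>0$ the densities $\mu_1=g+\varepsilon h_1$ and $\mu_j=\mu_1+\varepsilon h_j$ ($j\geq2$) are positive. Let the $i$-th flat contain the points $p_{il}$. Suppose there is a solution $(x_i,b_i)_i$ for each $\varepsilon$ in a sequence tending to $0$, and put $\gamma_{rs}=\langle x_r,x_s\rangle$.

Each hyperplane bisects $\mu_1$, so $b_i=O(\varepsilon)$. Since $g[\{r,s\}]=\frac2\pi\arcsin\gamma_{rs}+O(|b|)$, also $\gamma_{rs}=O(\varepsilon)$. Hence a subsequence of the normals converges to a frame $x\in X$, and $\langle p_{il},x_i\rangle=0$.

Near $(\gamma,b)=0$, the number $g[S]$ is a smooth function of the $\gamma_{rs}$ and $b_i$ with indices in $S$. It changes sign when any one of these hyperplanes is reoriented. So it has no constant or linear terms if $|S|\geq3$, and its only such term is a multiple of $\gamma_{rs}$ if $S=\{r,s\}$. Thus $g[S]=O(\varepsilon^2)$ when $(1,S)\in\cE$. Dividing $\mu_1[S]=0$ by $\varepsilon$ gives $\Phi h_1(x_S)=0$ in the limit. For $j\geq2$, the equation $\mu_j[S]-\mu_1[S]=0$ gives $\Phi h_j(x_S)=0$. So $x$ is a zero, a contradiction.
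\end{proof}

\subsection{General Position}

Let $\pi:R\to[k]$ be an injection defined on some $R\subseteq[k]$. Let $X_\pi$ be the manifold of pairs $(x,x')\in X^2$ with $x'_{\pi i}=x_i$ for $i\in R$, and with no other line common to the two frames. It has dimension $2\dim X-\dim X_R$. Every pair of frames lies in some $X_\pi$ after sign changes in $x'$.

On $X_\pi$ we call the equation $(j,S)$ for $x$ and the equation $(j,\pi S)$ for $x'$ a \emph{shared pair} if $S\subseteq R$ and both belong to $\cE$. The two copies of $\langle p_{il},x_i\rangle=0$ also form a shared pair if $\pi i=i$. Let $\delta(\pi)$ be $\dim X_R$ minus the number of shared pairs:
\begin{equation}\label{delta}
\delta(\pi)=|R|d-\sum_{\emptyset\neq S\subseteq R}\min(M_S,M_{\pi S})-\big|\{S\in\cO:S\subseteq R,\ \pi S\in\cO\}\big|-\sum_{\pi i=i}a_i .
\end{equation}
For the identity of $R$ this is $\delta(R):=|R|d-\sum_{S\subseteq R}c_S$. In general $\delta(\pi)\geq\max(\delta(R),\delta(\pi R))$.

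A \emph{perturbation} of a system moves the $p_{il}$ and adds $\Phi h_j(x_S)$ to $s_{j,S}$, where $h_j\in\cH$.

\begin{lemma}\label{gp}
(a) If $\delta(R)<0$ for some $R$, then the problem is not solvable in $\R^d$.

\noindent(b) Let $C=kd$, and fix finitely many semialgebraic sets $\Sigma$, each lying in some $X_\pi$. Every system has arbitrarily small perturbations with the following property. Suppose that $(x,x')\in\Sigma\subseteq X_\pi$, that $x$ satisfies all equations outside a set $\cF$, and that $x'$ satisfies all equations outside a set $\cF'$. Let $\ell$ be the size of $\cF\sqcup\cF'$, a shared pair being counted once. Then
\[
\ell\geq\delta(\pi)+\operatorname{codim}\Sigma .
\]
\end{lemma}

\begin{proof}
The functions $\prod_i\sgn\langle y_i,\cdot\rangle$ of frames with distinct sets of lines, including the empty frame, are linearly independent almost everywhere. Indeed, the jump of a relation across $y_1^\perp$ is a relation among the frames containing the line of $y_1$, with that line removed, so induction on $d$ applies. Hence the functionals $h\mapsto\Phi h(y)$ of such nonempty frames are independent on $\cH$. Also, two distinct lines give independent functionals of $p_{il}$.

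Keep one member of each shared pair. At every point of $X_\pi$, perturbations then vary the values of the resulting $\dim X_\pi+\delta(\pi)$ equations independently. On a compact set this is achieved by a finite-dimensional family of perturbations. By the theorems of Sard and Baire, a generic perturbation therefore allows at most $\dim\Sigma$ of these equations to hold at any point of $\Sigma$. This proves (b).

The same argument on $X_R$ gives a geometric system without zeros if $\delta(R)<0$. So (a) follows from Lemma \ref{lin}.
\end{proof}

\section{Equivariant Constructions}

\subsection{A Characteristic Number}

The group $G=\Z_2^k\rtimes\Gamma$ acts freely on $X$ by sign changes and permutations. It acts on the space $W$ with one coordinate for each equation, an equation with support $S$ transforming like the monomial $\prod_{i\in S}x_i$. We also write $W$ for the associated bundle on $X/G$, so that an equivariant system defines a section of $W$. Let $E$ be the bundle on $X/G$ with fibre $\spn x$.

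The proof below follows Musin's localization argument \cite{Mu} for $\Gamma=\mathfrak S_k$, and part (b) is his Gysin identity. In part (a) we must also keep fixed points which contribute nothing in his setting.

\begin{proposition}\label{sw}
(a) If $C=kd$, then $\langle w_{\rm top}(W),[X/G]\rangle=N$.

\noindent(b) Let $\Gamma=\mathfrak S_k$. Let $W_2$ be the representation spanned by the monomials with $|S|=2$, and let $W''$ be any sum of representations spanned by the monomials of one degree. Let $F=\prod u_S$, taken over the coordinates of $W''$, and regard $F$ and any other symmetric polynomial $\eta$ as polynomials in the Stiefel--Whitney classes of $E$. Then
\[
\langle w_{\rm top}(W_2\oplus W'')\,\eta,[X/G]\rangle=\langle F\eta,[\mathrm{Gr}_k(\R^d)]\rangle .
\]
\end{proposition}

\begin{proof}
Let the group $D=\Z_2^d$ of diagonal sign matrices act on $X/G$, and write $H^*(BD;\Z_2)=\Z_2[t_1,\ldots,t_d]$. We use the localization formula \cite{AP}: if the fixed points are isolated, the integral of an equivariant class is the sum over the fixed points of its restriction divided by the Euler class of the tangent space.

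A fixed frame spans a coordinate subspace $\R^J$. For $a\in J$, the reflection in $e_a^\perp$ acts on the frame as a reflection in $G$. So $e_a=\pm x_i$, or $e_a=(\pm x_r\pm x_s)/\sqrt2$ with $(r\,s)\in\Gamma$. Since the $e_a$ are orthonormal, the sets $\{i\}$ and $\{r,s\}$ which occur partition $[k]$, and each pair carries two of the $e_a$.

Thus the fixed points correspond to the $\Gamma$-orbits of pairs consisting of an injection $\iota:[k]\to[d]$ and a set of disjoint transpositions in $\Gamma$. An unmatched index has $x_i=e_{\iota i}$. A matched pair with $\iota r<\iota s$ has $x_r=(e_{\iota r}+e_{\iota s})/\sqrt2$ and $x_s=(e_{\iota r}-e_{\iota s})/\sqrt2$. The tangent space is $\Lambda^2E\oplus\mathrm{Hom}(E,E^\perp)$, with Euler class $V(t_J)\Pi_J$, where $\Pi_J=\prod_{a\in J,\,b\notin J}(t_a+t_b)$.

Put $Q'=Q/(u_1\cdots u_k)$ and $Q'_\tau=Q_\tau/(u_1\cdots u_k)$. With no matched pair, the Euler class of the fibre of $W$ is $Q'(t_\iota)$. If $\{r,s\}$ is matched, then the monomial $x_rx_s$ is $D$-invariant, while $x_r$ and $x_s$ span the same plane as $e_{\iota r}$ and $e_{\iota s}$. So one matched pair $\tau$ gives $Q'_\tau(t_\iota)$. Two or more matched pairs give $0$, because a monomial $x_rx_sx_{r'}x_{s'}$ of $W$ is then invariant. Hence
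\begin{equation}\label{loc}
\langle w_{\rm top}(W),[X/G]\rangle=\sum_{|J|=k}\frac{F_0(t_J)}{V(t_J)\,\Pi_J},\qquad
F_0=\sum_{\sigma\in\mathfrak S_k/\Gamma}\sigma\Big(Q'+\sum_\tau Q'_\tau\Big).
\end{equation}
The same calculation for frames in $\R^k$ shows that $F_0/V$ is a polynomial.

For a polynomial $F_1$ of degree $k(d-1)$, Lagrange interpolation gives
\[
[u^{d-1}]F_1=\sum_{\iota:[k]\to[d]}\frac{F_1(t_\iota)}{\prod_i\prod_{b\neq\iota i}(t_{\iota i}+t_b)} .
\]
Take $F_1=F_0\,u_1^{k-1}\cdots u_{k-1}$. As $V$ divides $F_0$, only injections contribute. Those with image $J$ have denominator $V(t_J)^2\Pi_J$, and their numerators sum to $F_0(t_J)V(t_J)$. So \eqref{loc} equals $[u^{d-1}]F_1$, which is \eqref{N}.

In (b), every matched pair contributes $0$ because of $W_2$. The sum becomes $\sum_J(F\eta)(t_J)/\Pi_J$, which is the localization formula for the Grassmannian.
\end{proof}

\subsection{The Test Map}

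In existence proofs we may assume that the masses are probability measures with smooth positive densities. Indeed, convolve them with Gaussians of variance tending to zero. The bisectors of the first mass stay in a compact set, and all the conditions pass to a limit. Each unit vector $v$ is then normal to a unique bisector of $\mu_1$, whose offset $b(v)$ is continuous and odd. As in \cite{BK}, we use only these hyperplanes.

\begin{proof}[Proof of Theorem \ref{main}(a)]
On $(S^{d-1})^k$ consider the $G$-map with the following two groups of coordinates. The first consists of $\mu_1[\{r,s\}]$ for all pairs. The second takes values in $W$. It consists of $\langle p_{il},x_i\rangle-b(x_i)$, where the $p_{il}$ affinely span the $i$-th flat, and of $\mu_j[S]$ for $(j,S)\in\cE$, except that $\langle x_r,x_s\rangle$ is used for $(1,\{r,s\})$. The zeros of this map are the desired arrangements.

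Deform $\mu_1[\{r,s\}]$ linearly to $\langle x_r,x_s\rangle$. Both equal $\pm1$ when $x_r=\pm x_s$. So the zeros of the homotopy form a compact subset of the region where $G$ acts freely, and the parity of the number of orbits of zeros, after a transverse approximation, is the same at both ends. (Parity counts relative to the non-free locus go back to \cite{Ra,BFHZ1}.)

At the final end, the first group of coordinates cuts out $X$ transversally and the second is a section of $W$. The parity is therefore $N=1$ by Proposition \ref{sw}, and the original map has a zero.
\end{proof}

\section{From Test Maps to Masses}

Call a family of functions $(s_{j,S})$ \emph{compatible} if $s_{j,S}(x)=s_{j,\pi S}(x')$ for every $\pi$ with $\delta(\pi)\leq1$, every $(x,x')\in X_\pi$, and every shared pair. Geometric systems are compatible.

\begin{theorem}\label{transfer}
Let $C=kd$ and $d\geq2^{k-2}+k+3$. If some compatible system has no zero, then the problem is not solvable in $\R^d$.
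\end{theorem}

\begin{proof}
By Lemma \ref{gp}(a) we may assume that $\delta(\pi)\geq0$ for all $\pi$. We consider systems without zeros of the form
\[
s_{j,S}(x)=\Phi h_j(x_S)+\rho_{j,S}(x),
\]
with $(\rho_{j,S})$ compatible. Initially $h_j=0$. We remove the remainders $\rho_{j,S}$ in order of increasing $|S|$, after which Lemma \ref{lin} applies.

\medskip\noindent\emph{Step 1: The local move.}
Fix $j$, $r$ and an $r$-frame $y^0$. Let $\Omega$ be the open ball of radius $1/(4k)$ about $y^0_1+\cdots+y^0_r$. Choose a small closed neighborhood $Y$ of $y^0$ and a bump function $\beta$ on $\R^r$, supported near $(1,\ldots,1)$, such that
\[
\int\frac{\beta(\sigma)\,d\sigma}{\sigma_1\cdots\sigma_r}=1,\qquad
\Theta_y:=\Big\{\sum_l\sigma_ly_l:\sigma\in\operatorname{supp}\beta\Big\}\subset\Omega,\qquad
\langle\xi,y_l\rangle>\tfrac12
\]
for all $y\in Y$ and $\xi\in\Omega$. We say that a subframe $x_T$ lies in $Y$ if it does so after reordering and sign changes. We take $Y$ so small that this happens in at most one way for each $x$. Let $\chi$ be a smooth function of $r$-frames which is invariant under signed permutations, equals $1$ near $y^0$, and vanishes outside the orbit of $Y$.

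For $h\in\cH$, the \emph{move} replaces $h_j$ by $h_j+h$, multiplies $\rho_{j,T}$ by $1-\chi(x_T)$ when $|T|=r$, and subtracts $\Phi h(x_T)$ from $\rho_{j,T}$ when $|T|>r$. The remainders stay compatible. The only functions of the system which change are
\begin{equation}\label{move}
s_{j,T}\mapsto s_{j,T}+\Phi h(x_T)\quad(|T|<r),\qquad
s_{j,T}\mapsto s_{j,T}+\Phi h(x_T)-\chi(x_T)\rho_{j,T}\quad(|T|=r).
\end{equation}
By compactness, finitely many moves remove the remainders with $|T|=r$, and they do not affect those with $|T|<r$. So it suffices to find $h$ for which \eqref{move} creates no zero.

Before the move, perturb the system so slightly that it still has no zero. Apply Lemma \ref{gp}(b) to the sets $X_\pi$ and to
\[
\Sigma_{\pi,S,T}=\{(x,x')\in X_\pi:\spn x_{S\setminus R}\cap\spn x'_{T\setminus\pi R}\neq0\},
\]
where $R$ is the domain of $\pi$. Both spans lie in the orthogonal complement of $x_R$, so
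\begin{equation}\label{codim}
\operatorname{codim}\Sigma_{\pi,S,T}\geq d-|R|-|S\setminus R|-|T|+1\geq d-k-|T|+1 .
\end{equation}

\medskip\noindent\emph{Step 2: The values to be matched.}
Let $K$ be the compact set of $y\in Y$ which equal $x_S$, in some order, for an equation $(j,S)\in\cE$ and a frame $x$ satisfying all the other equations. Put
\[
f(y)=\chi(y)\rho_{j,S}(x).
\]
Suppose that $(x,S)$ and $(x',S')$ give the same $y$. After sign changes of $x'$ outside $S'$, we have $(x,x')\in X_\pi$, and the two omitted equations form a shared pair. Lemma \ref{gp}(b) gives $\delta(\pi)\leq1$. So $f$ is well defined by compatibility, and it is continuous by compactness.

Let $\Theta=\bigcup_{y\in K}\Theta_y$. For $x'\in X$, let $\cF(x')$ be the set of $(j,T)\in\cE$ with $|T|\leq r$ and $|T|\equiv r\pmod2$ such that $x'_T$ lies in $Y$ or $\spn x'_T$ meets $\Theta$.

\medskip\noindent\textbf{Claim.} \emph{If $x'$ satisfies all equations outside $\cF(x')$, then $\cF(x')$ is a single equation $(j,T)$, the frame $x'_T$ lies in $K$, and $\spn x'_T$ meets no $\Theta_y$ other than its own.}

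\medskip
The set $\cF(x')$ is nonempty because the system has no zero. Its members have spans meeting $\Omega$. A point of $\Omega\cap\spn x'$ has a coordinate $\langle\cdot,x'_i\rangle$ of absolute value at least $3/(4\sqrt k)$, which exceeds the diameter of $\Omega$. So this coordinate vanishes nowhere on $\Omega$, and the supports of all members of $\cF(x')$ contain $i$.

Let $(j,T)$ be a member with $t=|T|$ least. There are $2^{k-2}$ sets which contain $i$ and have size congruent to $t$ modulo $2$. If $t\geq3$, then $\binom{k-1}{t-3}\geq t-2$ of them have size $t-2$. Therefore
\[
|\cF(x')|\leq2^{k-2}+2-t .
\]
Suppose that $\spn x'_T$ meets $\Theta_y$, where $y=x_S\in K$ as above. If some line of $y$ is not a line of $x'$, then $(x,x')\in\Sigma_{\pi,S,T}$ for some $\pi$, after sign changes. Lemma \ref{gp}(b) and \eqref{codim} then give
\[
2^{k-2}+3-t\geq1+|\cF(x')|\geq d-k-t+1,
\]
contrary to the hypothesis on $d$. So all lines of $y$ are lines of $x'$. Points of $\Theta_y$ have nonzero coordinates on all these lines, and $|T|\leq r$. Hence $x'_T=y$ up to order and signs.

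Thus $x'_T$ lies in $Y$ in every case, and its span meets no other $\Theta_y$. Every point of $\Omega$ now has a nonzero coordinate on each vector of $x'_T$. So the support of every member of $\cF(x')$ contains $T$, and therefore equals $T$. Hence $x'_T$ lies in $K$, which proves the claim.

\medskip\noindent\emph{Step 3: The choice of $h$.}
The claim applies to the frames $x$ used to define $K$, so $\Theta\cap\spn y=\Theta_y$ for $y\in K$. Hence
\[
\phi\Big(\sum_l\sigma_ly_l\Big)=f(y)\beta(\sigma)\qquad(y\in K,\ \sigma\in\R^r)
\]
defines a continuous function on the closed set $\bigcup_{y\in K}\spn y$. Extend it to a continuous function with compact support in $\Omega$. By cutting off and smoothing, choose $\phi_n\in C_c^\infty(\Omega)$ supported within $1/n$ of $\Theta$, with $|\phi_n|\leq|\phi|+1/n$ everywhere and $|\phi_n-\phi|\leq1/n$ on $\bigcup_{y\in K}\spn y$.

Let $h^n\in\cH$ have Fourier transform $\kappa\,(\phi_n(\xi)+(-1)^r\phi_n(-\xi))$, where $\kappa$ is a real multiple of $(\sqrt{-1})^r$. This function is real and has parity $(-1)^r$, so $\Phi h^n(y)=0$ when the length of $y$ has the opposite parity. The marginal of $h^n$ on $\spn y$ has as its Fourier transform the restriction of that of $h^n$. So $\Phi h^n(y)=0$ also when $\spn y$ misses $\operatorname{supp}\phi_n$. Finally, the Fourier transform of $\sgn$ is an imaginary multiple of $1/\sigma$. For a suitable $\kappa$ we therefore have
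\begin{equation}\label{four}
\Phi h^n(y)=\int\phi_n\Big(\sum_l\sigma_ly_l\Big)\frac{d\sigma}{\sigma_1\cdots\sigma_r}
\end{equation}
for all $r$-frames $y$ near $Y$. The integrand is supported in a fixed compact set away from the coordinate hyperplanes.

Suppose that for every $n$ the move with $h=h^n$ creates a zero $x^n$. Pass to a subsequence with $x^n\to x'$. For large $n$, the move does not change the value at $x^n$ of any equation outside $\cF(x')$. So $x^n$ and $x'$ satisfy the old versions of these equations. By the claim, $\cF(x')=\{(j,T)\}$, and after sign changes $y=x'_T\in K$. Put $y^n=x^n_T$. Then
\[
s_{j,T}(x^n)=\chi(y^n)\rho_{j,T}(x^n)-\Phi h^n(y^n).
\]
Along a subsequence with $y^n\in Y$ we have $y^n\in K$. The right side is then $f(y^n)-\Phi h^n(y^n)$, which tends to $0$ by \eqref{four}. Along a subsequence with $y^n\notin Y$ we have $\chi(y^n)=0$. Then $f(y)=0$, so $\phi$ vanishes on $\spn y$, and \eqref{four} again shows that the right side tends to $0$. In either case $s_{j,T}(x')=0$. So $x'$ is a zero of the old system, a contradiction.
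\end{proof}

\section{Necessity of the Parity Condition}

In this section $C=kd$ and $d\geq2^{k-2}+k+3$. By Lemma \ref{gp}(a) we may assume that $\delta(R)\geq0$ for all $R$. Call a nonempty set $R$ \emph{critical} if $\delta(R)\leq1$; in particular $[k]$ is critical. Call the problem \emph{regular} if the critical sets are totally ordered by inclusion and every $\pi$ with $\delta(\pi)\leq1$ is the restriction of an element of $\Gamma$.

\begin{theorem}\label{conv}
If the problem is regular and $N=0$, then it is not solvable in $\R^d$.
\end{theorem}

We use the following standard form of ambient surgery.

\begin{lemma}\label{conn}
Let $B$ be a closed connected manifold and $\xi$ a vector bundle on $B$. Suppose that $\operatorname{rank}\xi=\dim B-1$, or that $\operatorname{rank}\xi=\dim B$ and $\xi$ has a line bundle summand. Then $\xi$ has a transverse section whose zero set is connected or empty.
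\end{lemma}

\begin{proof}
Let the rank be $n=\dim B-1\geq1$; the case $n=0$ is trivial. If a transverse section has several zero circles, join two of them by an embedded arc which leaves them transversally and otherwise avoids the zeros. Near the arc, trivialize $\xi$ so that the section is $(s_1,s')\in\R\oplus\R^{n-1}$ with $s'=0$ on the arc.

The normal derivative of $s'$ is an $(n-1)\times n$ matrix which is surjective at the ends. Non-surjective matrices of this shape have codimension two. So a small change of $s'$, creating no zeros, makes the derivative surjective along the whole arc. Then $\{s'=0\}$ is a surface near the arc. Changing the sign of $s_1$ on a thin band in this surface replaces the two circles by one. Repeat until at most one circle is left.

In the second case, apply the first to a complement of the line bundle. A line bundle on a circle has a transverse section with at most one zero.
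\end{proof}

\subsection{Construction of a Compatible System}

\begin{proof}[Proof of Theorem \ref{conv}]
The group $\Gamma$ permutes the critical sets and preserves their sizes, so each of them is $\Gamma$-invariant. We choose the equations along the chain of critical sets. For each $R$ in the chain, the equations supported in $R$ will be equivariant and will depend only on $x_R$. They will cut out $Z_R\subseteq X_R$ transversally, with $Z_R/G$ connected or empty. Note that $G$ acts on $X_R$ through a quotient which acts freely, and that $\dim Z_R=\delta(R)$.

Suppose this is done for $R$, starting from $R=\emptyset$, and let $R'$ be the next critical set. If $Z_R$ is empty, any equivariant choice for $R'$ will do. Otherwise, for $i\in R'\setminus R$ we have
\[
0\leq\delta(R\cup\{i\})\leq\delta(R)+d-a_i-2^{|R|}.
\]
This gives
\begin{equation}\label{room}
a_i+|R|+\delta(R)\leq d
\end{equation}
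unless $|R|=\delta(R)=1$. In that case $\{i\}$ is not critical, so $d-a_i\geq3$ and \eqref{room} holds again.

Let $a$ be the largest of these $a_i$. By \eqref{room} and a dimension count, we can successively choose $v_1,\ldots,v_a$ which are linearly independent modulo $\spn x_R$ for every $x_R\in Z_R$. Put $p_{il}=v_l$ for $i\in R'\setminus R$.

Let $B\subseteq X_{R'}$ consist of the frames over $Z_R$ which satisfy these new linear equations. Choose the new vectors $x_i$ in order of decreasing $a_i$. Each must be orthogonal to $x_R$, to $v_1,\ldots,v_{a_i}$ and to the earlier new vectors, and all of these are linearly independent. So $B$ is either empty or a transversally defined tower of sphere bundles over $Z_R$. As $G$ contains all sign changes, $B/G$ is connected or empty.

The equations $(j,S)\in\cE$ with $S\subseteq R'$ and $S\not\subseteq R$ form a bundle on $B/G$ of rank $\dim B-\delta(R')$. If this bundle is nonzero, it has a line bundle summand. Indeed, any equation $(j,R')$ provides one. If there is no such equation, then $|R'|=2$ and $M_{R'}=1$. A new equation then has the form $(j,\{i\})$ with $M_i>1$, and $\Gamma$ fixes $i$. Now apply Lemma \ref{conn}, and extend the resulting section equivariantly over $X_{R'}$. This completes the inductive step.

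For $R=[k]$ we obtain a transverse section of $W$ on $X/G$ with at most one zero. By Proposition \ref{sw} and $N=0$, it has none. By regularity, each nonempty $\pi$ with $\delta(\pi)\leq1$ is the restriction of an element of $\Gamma$ to a critical set. So the system is compatible, and Theorem \ref{transfer} applies.
\end{proof}

\subsection{Regularity}

\begin{proof}[Proof of Theorem \ref{main}(b)]
We check regularity in cases (i)--(iii). If $R$ and $R'$ are incomparable critical sets, then
\begin{equation}\label{sub}
2\geq\delta(R)+\delta(R')-\delta(R\cap R')-\delta(R\cup R')=\sum c_S\geq m_1,
\end{equation}
where $S$ runs over the subsets of $R\cup R'$ contained in neither set. So the critical sets form a chain in cases (ii) and (iii).

In case (i), suppose that $R$ is critical, $i\in R$, $i'\notin R$ and $M_{i'}\geq M_i$. Then $R'=(R\setminus\{i\})\cup\{i'\}$ is also critical. The sum in \eqref{sub} is at least
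\[
\sum_{i\in S\subseteq R}M_{S\cup\{i'\}}=\sum_{i\in S\subseteq R}M_S\geq d+\delta(R\setminus\{i\})-\delta(R)-(k-1)\geq d-k>2,
\]
a contradiction. So each critical set has the form $\{i:M_i\geq M\}$, and these sets form a chain.

Now let $\pi:R\to[k]$ be nonempty with $\delta(\pi)\leq1$. Both $R$ and $\pi R$ are critical, so $\pi$ permutes $R$. Suppose that $M_{\pi i}<M_i$ for some $i$. We show from \eqref{delta} that $\delta(\pi)\geq\delta(R)+2$, which is impossible.

In cases (ii) and (iii), the set $S=\{i\}$ contributes $M_i-M_{\pi i}\geq2$. The same holds in case (i) if $i=k$ and $m_k\geq2$. Otherwise, in case (i), there is $l\neq i$ with $M_l\geq M_i$. Then $l\in R$, and the sets $\{i\}$ and $\{i,l\}$ each contribute at least $1$.

So $\pi$ preserves $i\mapsto M_i$. In case (ii) it is therefore the identity. In case (iii) it fixes each $i$ with $a_i>0$, since moving $i$ would contribute $a_i\geq2$. In all cases, extending $\pi$ by the identity gives an element of $\Gamma$.
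\end{proof}

\section{Full Orthogonality via Flat Bundles}

Let $G=\Z_2^k\rtimes\mathfrak S_k$, and let $\lambda$ be the line bundle on $X/G$ of the monomial $x_1\cdots x_k$. For $m$ masses and complete $\cO$, the functions $\mu_j[S]$ with $(j,S)\in\cE$, evaluated on the bisectors of $\mu_1$, form a section of $W$. Its zeros are the orthogonal equipartitions. We split $W=W'\oplus\lambda$.

The bundle $E$ has finite structure group. So its Pontryagin classes and its twisted Euler class are torsion, and they vanish on the fundamental class of any closed manifold with the appropriate orientation character. From $T(X/G)\oplus\mathrm{Sym}^2E\cong E^{\oplus d}$ we also get
\begin{equation}\label{w1}
w_1(X/G)=(d+k+1)\,w_1(E).
\end{equation}

\subsection{Four Hyperplanes}

\begin{proof}[Proof of Theorem \ref{values}(a)]
Since $C=21$, we have $\Delta^\perp(1;4)\geq6$. Let $d=6$, so that $\dim X=14$. The representation $W$ is spanned by the eleven monomials of degrees $2$, $3$ and $4$.

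The sum $\R\oplus E\oplus W$ comes from the permutation representation on the sixteen vertices of the $4$-cube. Sign changes and transpositions permute these vertices evenly, so $w_1(W)=w_1(E)$. By \eqref{w1}, $w_1(W)=w_1(X/G)$.

Suppose that some mass has no orthogonal equipartition. Then $W$ has a nowhere zero section, which we may take smooth with its $W'$-component transverse. That component vanishes on a closed $4$-manifold $Z$, and $\lambda$ is trivial on $Z$. Thus
\[
w_1(Z)=w_1(X/G)+w_1(W')=w_1(\lambda)=0 .
\]
So $Z$ is orientable, and $\langle p_1(E),[Z]\rangle=0$. As $p_1$ reduces to $w_2^2$ modulo $2$ \cite{MS}, we obtain $\langle w_2(E)^2,[Z]\rangle=0$.

On the other hand, Proposition \ref{sw}(b) gives $\langle w_2(E)^2,[Z]\rangle=\langle Fw_2^2,[\mathrm{Gr}_4(\R^6)]\rangle$, where
\[
F=\prod_{|S|=3}u_S=\prod_{i=1}^4(w_1+u_i)=w_1^2w_2+w_1w_3+w_4 .
\]
Let $v_1,v_2$ be the Stiefel--Whitney classes of $E^\perp$. Then
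\[
w_1=v_1,\qquad w_2=v_1^2+v_2,\qquad w_3=v_1^3,\qquad w_4=v_1^4+v_1^2v_2+v_2^2 .
\]
So $F=v_1^4+v_2^2=w_2^2$, and $Fw_2^2=v_1^8+v_2^4$. By Schubert calculus on $\mathrm{Gr}_2(\R^6)$, this evaluates to $14+1$, which is odd. This is a contradiction.
\end{proof}

\subsection{Two Hyperplanes}

\begin{proof}[Proof of Theorem \ref{values}(c)]
Let $m=2^{q+1}$ and $d=3\cdot2^q+1$. Then $C=3m+2=2d$ and $N=\binom{m+1}{2^q+1}\bmod2$. For $q=0$ this is odd, and Theorem \ref{main}(a) applies. For $q\geq1$ it is even, and we argue as follows.

Form the section of $W=E^{\oplus(m-1)}\oplus\lambda^{\oplus m}$ given by the first $m$ masses. Suppose the problem has no solution. Then $\mu_{m+1}[\{2\}]\neq0$ at every zero of the section, and by symmetry also $\mu_{m+1}[\{1\}]\neq0$. This persists under small changes of the section. So we may assume that the $W'$-component vanishes transversally on a surface $\Sigma$, and that the $\lambda$-component cuts out a curve $Z\subset\Sigma$ transversally.

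As $d$ is odd and $m$ is even, \eqref{w1} gives $w_1(\Sigma)=w_1(E)+w_1(\lambda)$. Hence $w_1(E)|_Z=w_1(Z)=0$. Along $Z$, orient each $x_i$ by requiring $\mu_{m+1}[\{i\}]>0$. The holonomy of the $G$-cover around a circle of $Z$ is then the identity or the transposition. The transposition has determinant $-1$ on $E$, so the holonomy is the identity.

In particular these circles are two-sided. Cut $\Sigma$ along them and cap off with discs. The $G$-cover extends to the resulting surface $\Sigma'$, which is bordant to $\Sigma$ over $BG$. Since $\lambda$ is trivial on $\Sigma\setminus Z$, we have $w_1(\Sigma')=w_1(E)$. The Euler number of $E$ on $\Sigma'$ is therefore an integer, and it is zero because the Euler class is torsion. Reducing modulo $2$ gives $\langle w_2(E),[\Sigma]\rangle=0$.

However, Proposition \ref{sw}(b) gives
\[
\langle w_2(E),[\Sigma]\rangle=\langle w_2^mw_1^{m-2},[\mathrm{Gr}_2(\R^d)]\rangle=\langle w_1^{m-2},[\mathrm{Gr}_2(\R^{2^q+1})]\rangle .
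\]
This is the Catalan number of index $2^q-1$, which is odd.
\end{proof}

\noindent\textbf{Remark.} The problem just solved is irregular because the transposition $\pi=(1\,2)$ preserves all conditions but one. Thus $\delta(\pi)=1$ although $\pi\notin\Gamma$. This shows that neither the hypothesis $m_k\neq1$ in Theorem \ref{main}(b)(i) nor regularity in Theorem \ref{conv} can be dropped.

\section{Examples}

As in \cite{MVZ,Si}, we use the Dickson polynomials
\[
D_i=\prod_{\emptyset\neq S\subseteq\{i,\ldots,k\}}u_S=\sum_\sigma u_{\sigma(i)}^{2^{k-i}}\cdots u_{\sigma(k-1)}^2u_{\sigma(k)},
\]
where $\sigma$ runs over the permutations of $\{i,\ldots,k\}$.

\subsection{Cascades for All $k$}

\begin{proof}[Proof of Theorem \ref{values}(d) and (e)]
Let $o=0$ in (d) and $o=1$ in (e), and put $d=2^{q+k-1}+2^q-o$. Then $P=V^o\prod_iD_i^{m_i}$. We have $m_2=0$ and $m_i\geq1$ for $i\geq3$, so $\Gamma$ is generated by $\tau=(1\,2)$. Also $Q_\tau=0$.

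Both $V_\Gamma$ and $u_2V/(u_1+u_2)$ solve $F+\tau F=V$, so their difference is $\tau$-invariant. Its product with $Q$ is $u_1+u_2$ times a $\tau$-invariant polynomial, and such a product has $[u^d]=0$. So it suffices to prove that
\[
[u^d]P'=1,\qquad\text{where }P'=\frac{u_2P}{u_1+u_2}.
\]
By homogeneity this will also show that $C=kd$.

The calculation follows the induction in \cite[Section 6]{Si}. Put
\[
E_i=(u_i\cdots u_k)^{i-1}\prod_{i\leq r<s\leq k}(u_r+u_s),\qquad
F_i=D_i^{2^{q+i-1}}D_i^{2^q-oi}E_i^{\,o}\prod_{j>i}D_j^{m_j}.
\]
Let $f_i$ be the coefficient of $u_i^d\cdots u_k^d$ in $F_i$. Then $F_k=u_k^d$, so $f_k=1$.

For $2\leq i<k$, each monomial of $D_i^{2^{q+i-1}}$ has one variable with exponent $2^{q+k-1}$. The factor $D_i^{2^q-oi}E_i^{\,o}$ raises that exponent to at least $d$, and $D_{i+1}^{m_{i+1}}$ raises it further unless the variable is $u_i$. So only the terms of lowest order in $u_i$ contribute from these other factors. They are $u_iD_{i+1}^2$ in $D_i$ and $u_i^{i-1}E_{i+1}$ in $E_i$. Since
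\[
2^{q+i-1}+2(2^q-oi)+m_{i+1}=2^{q+i}+2^q-o(i+1),
\]
we get $f_i=f_{i+1}$. Hence all $f_i$ with $i\geq2$ equal $1$.

For $o=1$, apply the same argument to the factors $D_1^{2^q}D_1^{2^q-1}$ of $P'$. The extra factor $u_2$ and the factor $D_3^{m_3}$ force the largest exponent onto $u_1$. What remains is $F_2$, so $[u^d]P'=f_2=1$.

For $o=0$, group the monomials of $D_1^{2^{q+1}}$ into pairs with a factor $u_1^au_2^b+u_1^bu_2^a$, where $a>b$. Multiplying this factor by $u_2/(u_1+u_2)$ gives a polynomial containing $u_1^du_2^d$ exactly when $a+b=2d$. The largest exponent $2^{q+k}$ exceeds $d$, so it must be $a$, and then $b=2^{q+1}$. The cofactor is $D_3^{2^{q+2}}$, or $1$ if $k=2$. Hence $[u^d]P'=f_3=1$ for $k\geq3$, and $[u^d]P'=1$ for $k=2$.
\end{proof}

For instance, $\Delta((2,0,1,3);4)=9$, whereas $U(2;4)=16$. The dimensions in (d) agree with the known values $\Delta(2^{q+1};2)=3\cdot2^q$, $\Delta(2;3)=5$ and $\Delta(4;3)=10$ of \cite{BFHZ1}.

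\subsection{Three Orthogonal Hyperplanes}

\begin{proof}[Proof of Theorem \ref{values}(b)]
Part (e) with $k=3$ and $q=1$ gives $\Delta^\perp((3,0,3);3)=9$, so $\Delta^\perp(3;3)\leq9$. For $\bfm=(3,0,0)$ and complete $\cO$ we have $C=24$. The dimension $d=8$ equals $2^{k-2}+k+3$, so Theorem \ref{main}(b)(i) applies.

Here $Q=D_1^3$ and every $Q_\tau$ vanishes. Each monomial of $D_1^2$ has an exponent $8$, and $u_1u_2u_3$ divides $D_1$. So each monomial of $Q$ has an exponent at least $9$. Thus $N=0$ and $\Delta^\perp(3;3)>8$.
\end{proof}

The last argument also limits the dimensions in which tight cascades can occur.

\begin{corollary}
Let $m_1\geq3$, let $m_2,\ldots,m_k\geq2$, and let $\bfa$ and $\cO$ be arbitrary. If the problem is tight in dimension $d\geq2^{k-2}+k+3$, then $d\geq U(m_1;k)$.
\end{corollary}

\begin{proof}
By Theorem \ref{main}(b)(ii), $[u^d]P=1$. Write $m_1=2^q+r$ with $0\leq r<2^q$. Then $D_1^{2^q}(u_1\cdots u_k)^r$ divides $P$. So every monomial of $P$ has an exponent at least $2^{q+k-1}+r$.
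\end{proof}

\end{document}
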